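\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\II}{\mathbb I}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\fD}{\mathfrak D}
\newcommand{\one}{\mathbf 1}
\newcommand{\ke}{\varepsilon}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\re}{\mathrm e}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\tw}{\mathrm{tw}}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

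\begin{document}

\title[Elliptic Mirror Theorem for Finite Quotients]
{Elliptic Mirror Theorem for Finite Quotients of Calabi-Yau Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a genus one mirror theorem for the orbifold $[X/G]$, where $X$ is a smooth Calabi-Yau complete intersection of any dimension in a projective space and $G$ is any finite group of projective transformations preserving $X$. Each conjugacy class of $G$ contributes a discriminant term and the logarithms of certain minors of an explicit hypergeometric matrix.
\end{abstract}

\maketitle

\section{Introduction}

Let $V=\CC^n$ and let $X\subset\PP(V)$ be a nonsingular complete intersection of positive dimension and multidegree $l_1,\dots,l_r\ge2$, with
\[ \sum_{a=1}^r l_a=n .\]
Let $G\subset \mathrm{PGL}(V)$ be a finite group preserving $X$ and put
\[ \cX:=[X/G].\]
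The group may be nonabelian and may have fixed points. It need not preserve the volume form of $X$, and it need not lift to $\mathrm{GL}(V)$.

Let $\Gamma\subset\mathrm{GL}(V)$ be the preimage of $G$. Since $\Gamma$ is reductive, the cone $W$ over $X$ is the zero locus of a $\Gamma$-equivariant map $V\to E$, where $E$ is an $r$-dimensional representation on which the scalars act with weights $l_1,\dots,l_r$. Thus $\cX$ is the GIT stack quotient of $W$ by $\Gamma$. It has moduli stacks $Q^{0+}_{1,0}(\cX,d)$ of stable quasimaps and $Q^{\infty}_{1,0}(\cX,d)$ of twisted stable maps (see \cite{CCK}), both of virtual dimension zero. The degree $d\in\QQ$ is measured by the class $H$ which pulls back to the hyperplane class of $X$. We determine the series
\[ F^{0+}_{\cX}(q):=\sum_{d>0}q^d\deg[Q^{0+}_{1,0}(\cX,d)]^{\vir},\qquad
F^{\infty}_{\cX}(q):=\sum_{d>0}q^d\deg[Q^{\infty}_{1,0}(\cX,d)]^{\vir}. \]

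For $\gamma\in\Gamma$ of finite order and $u\in\QQ$, set
\begin{gather*} \gamma_u:=e^{-2\pi\ii u}\gamma,\qquad \nu(\gamma):=\dim V^\gamma-\dim E^\gamma,\\
\age\gamma:=\age_V\gamma-\age_E\gamma .\end{gather*}
The fixed locus $X\cap\PP(V^\gamma)$ is nonempty exactly when $\nu(\gamma)>0$, and then it has dimension $\nu(\gamma)-1$. The ambient part of the Chen-Ruan cohomology of $\cX$ has the basis
\[ H^j\one_\gamma,\qquad 0\le j<\nu(\gamma),\]
where $\gamma$ runs over the conjugacy classes of $\Gamma$. We set $H^j\one_\gamma=0$ for $j\ge\nu(\gamma)$. The {\em level} of $H^j\one_\gamma$ is its centered degree $\age\gamma+j-\frac12\dim X$.

Put $\kappa:=\prod_a l_a^{l_a}$ and define a matrix $\II$ by
\begin{equation}\label{Imatrix}
\II(H^j\one_\gamma):=\sum_{d\in\QQ_{\ge0}}(\kappa q)^d\,
\frac{(H+d)^j}{\prod_{u\in\QQ,\ 0\le u<d}(H+d-u)^{\nu(\gamma_u)}}\,\one_{\gamma_d}.
\end{equation}
Each product has finitely many factors different from $1$. The column $\II(\one)=I_0+I_1H+\cdots$ is Givental's $I$-function of $X$ at $z=1$.

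For $g\in G$, the classes $H^j\one_\gamma$ with $\gamma$ a lift of $g$ span the {\em sector} of $g$, which is preserved by $\II$. We attach the following data to $g$.
\begin{itemize}
\item $m_g$ is the number of scalars $\zeta$ such that $\zeta\gamma$ is conjugate to $\gamma$ in $\Gamma$, for a lift $\gamma$ of $g$. It divides $n$. Put $y_g:=(\kappa q)^{1/m_g}$.
\item $\mu_g$ is the largest level in the sector. If $g$ has no fixed point on $X$, so that the sector is zero, put $\mu_g:=-\frac12$.
\item For an integer $k\ge1$, $M_{g,k}(q)$ is the principal minor of $\II$ on the basis vectors of the sector which have level at most $\mu_g-k$. An empty minor is $1$.
\end{itemize}

Our main result is the following.

\begin{Thm}\label{Main}
We have $F^{0+}_{\cX}=\sum_{(g)}F_g$, where the sum is over the conjugacy classes of $G$ and
\[ F_g:=-\frac{12\mu_g^2+\dim X-2}{48}\log(1-y_g)-\frac12\sum_{k\ge1}\log M_{g,k}(q).\]
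\end{Thm}

The wall-crossing formula of Ciocan-Fontanine and Kim \cite{CK}, proven for orbifolds by Zhou \cite{Zh}, converts this into a statement on Gromov-Witten invariants. Write $X^{g,h}$ for the common fixed locus of $g$ and $h$, and let
\[ \chi:=\frac1{|G|}\sum_{gh=hg}\chi_{\mathrm{top}}(X^{g,h}),\qquad
c:=\frac1{|G|}\sum_{gh=hg}\int_{X^{g,h}}H\,c(TX^{g,h}).\]

\begin{Thm}\label{GW}
With the mirror map $\tilde q=q\exp(I_1/I_0)$,
\[ F^\infty_{\cX}(\tilde q)=\frac{\chi}{24}\log I_0+\frac{c}{24}\frac{I_1}{I_0}+\sum_{(g)}F_g .\]
\end{Thm}

The term of the identity class is $F^{0+}_X$. In two cases the other terms simplify at once.

\begin{Cor}\label{Special} Let $g\neq1$.
\begin{enumerate}
\item If $\dim X=3$ and $g$ preserves the volume form, then
\[F_g=-\tfrac1{12}\log(1-y_g)-\tfrac12\log M_{g,1}.\]
\item If $g$ has no fixed point on $X$, then $F_g=-\frac{\dim X+1}{48}\log(1-y_g)$.
\end{enumerate}
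\end{Cor}

Formulas of this shape were predicted by Bershadsky, Cecotti, Ooguri and Vafa \cite{BCOV}. For trivial $G$, Theorem \ref{GW} is due to Zinger \cite{Zi} and Popa \cite{Po}, and Theorem \ref{Main} to Kim and Lho \cite{KL}. For nontrivial $G$, mirror theorems in positive genus are known for elliptic orbifold lines (see for example \cite{ST}) and for Fermat hypersurfaces modulo their maximal diagonal groups \cite{IMRS}. In those cases the quantum cohomology of $\cX$ is generically semisimple, which fails for general $(X,G)$.

The holomorphic anomaly equation of \cite{BCOV} leaves the exponents along the discriminant undetermined, and for quotients the usual boundary conditions need not fix them \cite{AM}. Theorem \ref{GW} supplies them. For instance, if $\dim X=3$ and $G$ preserves the volume form, the discriminant terms add up to
\[ -\frac1{12}\sum_{k=0}^{n-1}s_k\log\big(1-e^{2\pi\ii k/n}(\kappa q)^{1/n}\big),\]
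where $s_k$ is the number of irreducible representations of $\Gamma$ on which the scalars act with weight $k$ (see \S\ref{examples}). This agrees with the proposal of Gopakumar and Vafa \cite{GV} that the light states at a conifold point of a quotient are indexed by irreducible representations.

\medskip

The proof has two parts. In \S\ref{reduction} we reduce to abelian $G$ and then to a semisimple twisted theory of $[\PP(V)/G]$. As in \cite[\S10.2]{MOP} and \cite{KL}, we use the expression of the elliptic quasimap invariants as Euler numbers. The passage to a twisted theory by wall-crossing appears, without a group, in \cite{GZZ}. Even for abelian $G$ the group $\Gamma$ may be of Heisenberg type, and then no torus acts on $[\PP(V)/G]$ with isolated fixed points. We therefore use the theorems of Teleman \cite{Te} and Tseng \cite{Ts} to reach Givental's elliptic formula.

In \S\ref{computation} we evaluate that formula one sector at a time. We compare the flat frame with two hypergeometric frames, in one of which the $R$-matrix is read off from a stationary phase expansion.

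\section{Reduction to a Semisimple Theory}\label{reduction}

Let $\cP:=[\PP(V)/G]$ and $Q_d:=Q^{0+}_{1,0}(\cP,d)$ for $d>0$. A point of $Q_d$ is a twisted curve $C$ with a $\Gamma$-bundle and a section of the associated bundle $\cV$ with fiber $V$. The section is nonzero at the nodes and the generic points, and $C\to[V/\Gamma]$ is representable. Stability says that $C$ is a smooth genus one curve or a cycle of rational curves, and that $\cV$ has positive degree on every component. Denote by $\cE=\bigoplus_l\cE_l$ the bundle associated to $E$, decomposed by the weights of the scalars, and by $\pi$ the universal curve.

\subsection{Euler numbers}

\begin{Lem}\label{Euler}
The stack $Q_d$ is smooth of dimension $nd$, and the quasimaps with smooth domain are dense in it. The sheaf $\pi_*\cE$ is locally free of rank $nd$, and
\[ F^{0+}_{\cX}=\sum_{d>0}q^d\int_{Q_d}\re(\pi_*\cE).\]
\end{Lem}

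\begin{proof}
Let $\tilde C\to C$ be the induced $G$-cover. The stabilizer in $\Gamma$ of a nonzero vector injects into $G$, so $\tilde C$ is an ordinary nodal curve. It is \'etale over $C$ and hence has trivial dualizing sheaf. On $\tilde C$ the bundles $\cV$ and $\cE$ are sums of positive powers of an ample line bundle. By Serre duality $H^1(C,\cV)=H^1(C,\cE)=0$.

Thus $Q_d$ is smooth over the stack of twisted curves, and the dimension and the rank follow from Riemann-Roch on a smooth fiber. The stack $Q^{0+}_{1,0}(\cX,d)$ is the zero locus of the section of $\pi_*\cE$ induced by $V\to E$, with the induced obstruction theory. The formula follows from \cite{KKP}.
\end{proof}

\subsection{Abelian subgroups}

For commuting $g,h\in G$ let $[g,h]\in\CC^*$ be the commutator of their lifts. The map $h\mapsto[g,h]$ is a homomorphism from the centralizer of $g$ onto the group of $m_g$-th roots of unity.

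\begin{Lem}\label{abelian}
If Theorem \ref{Main} holds for all abelian subgroups of $G$, it holds for $G$.
\end{Lem}

\begin{proof}
We show that each side, multiplied by $|G|$, is a sum over the abelian subgroups $A\subset G$ of a series depending only on $(X,A)$. The hypothesis and induction on $|A|$ then show that the two series agree for every $A$.

In a family, the connected components of $\tilde C$ form a finite \'etale scheme over the base. So the conjugacy class of the stabilizer $A$ of a component is locally constant on $Q_d$. The group $A$ is abelian because smooth domains are dense. The stack of quasimaps to $[\PP(V)/A]$ with connected $A$-cover is \'etale of degree $|N_G(A)/A|$ over the corresponding part of $Q_d$. If $\Phi(A)$ denotes its contribution to $F^{0+}_{[X/A]}$, we get $|G|F^{0+}_{\cX}=\sum_A|A|\Phi(A)$.

For the other side, fix a lift $\gamma$ of $g$ and regard the classes $H^j\one_{\gamma_\alpha}$, $\alpha\in\QQ$, as distinct. Then \eqref{Imatrix} is an infinite unitriangular matrix which does not depend on $G$. We recover $\II$ by identifying $\alpha$ with $\alpha+1/m_g$. Use $\log\det=\tr\log$ and take the trace over $\alpha\in[0,1)$, which covers the period $m_g$ times. This gives
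\[ F_g=\frac1{m_g}\sum_{d\in\frac1{m_g}\ZZ_{>0}}b_d(g)q^d \]
with $b_d(g)$ independent of $G$. The term $\log(1-y_g)$ is of the same form, with coefficients $-\kappa^d/d$. Hence
\[ |G|\sum_{(g)}F_g=\sum_{gh=hg}\ \sum_{d>0,\ e^{2\pi\ii d}=[g,h]}b_d(g)q^d .\]
It remains to group the pairs $(g,h)$ by the subgroup they generate.
\end{proof}

{\em Until the end of the proof of Theorem \ref{Main} we assume that $G$ is abelian.}

\subsection{Serre duality}

Let $\EE$ be the Hodge line bundle on $Q_d$. Since $\omega_\pi=\pi^*\EE$, the dual of $R^1\pi_*\cE^\vee$ is $\pi_*\cE\otimes\EE$. Put
\[ L(q):=\sum_{d>0}q^d\int_{Q_d}\re(\pi_*\cE\otimes\EE)
=\sum_{d>0}(-1)^{nd}q^d\int_{Q_d}\re(R^1\pi_*\cE^\vee).\]

\begin{Lem}\label{Serre}
We have $F^{0+}_{\cX}=L+\frac r{24}\sum_{g\in G}\log(1-y_g)$.
\end{Lem}

\begin{proof}
The class $12c_1(\EE)$ is the class of a fiber of the $j$-invariant $Q_d\to\PP^1$. So $c_1(\EE)^2=0$, and the $q^d$-coefficient of $L-F^{0+}_{\cX}$ is
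\[ \int_{Q_d}c_1(\EE)\,c_{nd-1}(\pi_*\cE)=\frac1{24}\int_{[Q_C/C]}c_{nd-1}(\pi_*\cE).\]
Here $C$ is a general elliptic curve, $Q_C$ is the stack of degree $d$ quasimaps with domain $C$, and $C$ acts by translations.

The stack $[Q_C/C]$ is a $\PP^{nd-1}$-bundle over a zero-dimensional stack $\mathfrak B$, namely the stack of $\Gamma$-bundles of degree $d$ modulo scalar automorphisms and translations. On a fiber, $\pi_*\cE_l$ is a sum of $ld\cdot\mathrm{rk}\,\cE_l$ copies of $\mathcal O(l)$. The integral over a fiber is therefore $rd\,\kappa^d$.

A $G$-bundle on $C$ is given by a pair $(g,h)$ and has automorphism group $G$. Its lifts to $\Gamma$ form a torsor under $\mathrm{Pic}(C)$. Writing a lift by factors of automorphy, we see that the degrees which occur are the $d$ with $e^{2\pi\ii d}=[g,h]$, for a suitably oriented basis of $\pi_1(C)$. The determinant of $\cV$ maps the lifts of degree $d$ onto $\mathrm{Pic}^{nd}(C)$ with degree $n^2$, and $[\mathrm{Pic}^{nd}(C)/C]$ has degree $(nd)^{-2}$. Therefore
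\[ \deg\mathfrak B=\frac{\#\{(g,h):[g,h]=e^{2\pi\ii d}\}}{|G|\,d^2}
=\frac1{d^2}\sum_{g:\ m_gd\in\ZZ}\frac1{m_g}.\]
Summing over $d$ gives $L-F^{0+}_{\cX}=-\frac r{24}\sum_g\log(1-y_g)$.
\end{proof}

\subsection{Wall-crossing}\label{wall}

We use Zhou's theorem \cite[\S1.11]{Zh} in the following form. Let $\mathcal Z$ be a smooth proper Deligne-Mumford GIT quotient of an affine variety with local complete intersection singularities by a reductive group. Let $I(z)$ be its small $I$-function. Then $F^{0+}_{\mathcal Z}$ equals the genus one descendant Gromov-Witten potential of $\mathcal Z$, degree zero terms included, evaluated at $[zI-z]_+|_{z=-\psi}$.

A one-pointed twisted rational curve has no nontrivial $G$-cover. So dividing a target by $G$ does not change its small $I$-function.

Let $\ke$ be a formal parameter and $\lambda:=1/\ke$. Let $\mathbf c_l$ be the multiplicative class with value $(1-\ke x/l)^{-1}$ on a line bundle with Chern class $x$. The {\em twisted theory} is the Gromov-Witten theory of $\cP$ twisted by $\prod_l\mathbf c_l(R\pi_*\cE_l^\vee)$. We denote its Novikov variable by $t$ and its primary genus one potential by $F^{\tw}$, and we identify
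\[ \kappa q=\ke^nt .\]
Define $\hat\tau$ by
\begin{equation}\label{Itw}
I^{\tw}:=\sum_{d\in\ZZ_{\ge0}}t^d\,\frac{\prod_a\prod_{k=0}^{l_ad-1}(1+\ke(H+kz/l_a))}{\prod_{k=1}^d(H+kz)^n}
=1+\frac{\hat\tau}z+O(z^{-2}).
\end{equation}
If $r\ge2$, then $\hat\tau=0$. If $r=1$, then $\hat\tau=\varphi(q)(H+\lambda)$ with $\varphi(q)=\sum_{d\ge1}\frac{(nd)!}{d\,(d!)^n}q^d$.

\begin{Prop}\label{local}
We have $L=F^{\tw}(\hat\tau)$.
\end{Prop}

\begin{proof}
Let $\cY\to\cP$ be the projective completion of the total space of $\cE^\vee$. It is a GIT quotient of $V\oplus E^\vee\oplus\CC$ by $\Gamma\times\CC^*$. The divisor at infinity $D_\infty$ has nonnegative degree on every quasimap. We may therefore restrict Zhou's formula for $\cY$ to the classes on which this degree is zero.

For $d>0$, the stable quasimaps and the stable maps of such a class lie in the zero section, with excess obstruction bundle $R^1\pi_*\cE^\vee$. Give this class the weight $(-1)^{nd}q^d$. Then the quasimap side of the formula is $L$. The corresponding part of the $I$-function is
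\[ \sum_{d\in\ZZ_{\ge0}}(-1)^{nd}q^d\,\frac{\prod_a\prod_{k=0}^{l_ad-1}(D_\infty-l_aH-kz)}{\prod_{k=1}^d(H+kz)^n}.\]
So the insertion is $0$ for $r\ge2$. For $r=1$ it is $\varphi(q)(H-D_\infty/n)$, a multiple of the class of the zero section.

Now localize the Gromov-Witten side for the action with weight $-l\lambda$ on $\cE_l^\vee$. The insertion has an equivariant lift which is $\hat\tau$ on the zero section and $0$ at infinity. Hence only maps to the zero section contribute, also in degree zero. Their inverse normal Euler class is $(-\lambda)^{nd}\kappa^d$ times our twisting class, and $q^d\lambda^{nd}\kappa^d=t^d$.
\end{proof}

\subsection{Genus zero theory}\label{zero}

Let $\cH=\bigoplus_{g\in G}\cH_g$ be the Chen-Ruan cohomology of $\cP$. The character group of $G$ acts on $\cH$ through this grading. It preserves the untwisted and the twisted theory, since the monodromies of an abelian cover multiply to $1$.

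Fix $g$ and a lift $\gamma$ of finite order, and write $m=m_g$ and $N=n/m$. Let $(\alpha_i)_{i\in\ZZ}$ be the nondecreasing sequence in which each $u\in\QQ$ occurs $\dim V^{\gamma_u}$ times. Define $(\beta_e)_{e\in\ZZ}$ in the same way with $E$ in place of $V$. Each sequence has $n$ terms in a half-open interval of length one, and
\[ \alpha_{i+N}=\alpha_i+\tfrac1m,\qquad\beta_{e+N}=\beta_e+\tfrac1m .\]
Put
\[ \phi_i:=H^{j}\one_{\gamma_{\alpha_i}}\in\cH_g,\qquad j=j(i):=\#\{i'<i:\alpha_{i'}=\alpha_i\}.\]
Then $\phi_{i+N}=\phi_i$, and any $N$ consecutive $\phi_i$ form a basis of $\cH_g$. The Chen-Ruan degree of $\phi_i$ is
\begin{equation}\label{CRdeg}
\age_V\gamma_{\alpha_i}+j=\sum_{k=0}^{n-1}(\alpha_{i+k}-\alpha_i)=i-n\alpha_i+\text{const}.
\end{equation}
The next lemma is parallel to the description of weighted projective spaces in \cite{CCLT}.

\begin{Lem}\label{small}
Let $*$ be the untwisted small quantum product of $\cP$.
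\begin{enumerate}
\item After the classes $\one_{\gamma_u}$ are rescaled by positive constants,
\[ H*\phi_i=t^{\alpha_{i+1}-\alpha_i}\phi_{i+1}.\]
\item For $\omega^n=t\ne0$ let $\cH^\omega$ be the $\omega$-eigenspace of $H*$. Then $\cH^\omega\cap\cH_g$ is zero unless $\omega^N=t^{1/m}$. In that case it is spanned by one invertible element of the algebra $\cH^\omega$.
\item The product $*$ is semisimple for $t\neq0$.
\end{enumerate}
\end{Lem}

\begin{proof}
By comparing ages and degrees, a two-pointed rational curve of degree $d$ can only take the component of $\gamma_u$ to that of $\gamma_{u+d}$. Since $t$ has degree $n$, \eqref{CRdeg} forces $H*\phi_i=c_it^{\alpha_{i+1}-\alpha_i}\phi_{i+1}$, with $c_i=1$ if $\alpha_{i+1}=\alpha_i$.

The $G$-cover of a two-pointed rational curve has connected components of genus zero. So the moduli stacks involved are unobstructed, and $c_i\ge0$ because $H$ is nef. The subring $\cH_1$ is the quantum cohomology of $\PP^{n-1}$, so $(H*)^n=t$. Hence $(c_1\cdots c_N)^m=1$, and $c_1\cdots c_N=1$. This proves (1), and also the dimension count in (2).

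The space $\cH^\omega$ is a $G$-graded Frobenius algebra whose identity component is spanned by the unit. A nonzero homogeneous element pairs nontrivially with an element of the inverse degree, so it is invertible. Its $|G|$-th power is a nonzero scalar, so it acts semisimply. This proves (2) and (3).
\end{proof}

We use the rescaled basis from now on. Let
\[ \theta:=t\frac{d}{dt},\qquad D:=z\theta,\qquad \Lambda:=\CC[t^d:d\in\QQ_{\ge0}].\]
A {\em solution} is a linear map $\cS_\tau$ on $\cH$, depending on $t$ and formally on $\tau\in\cH$, such that
\[ z\partial_a\cS_\tau=\cS_\tau\circ(a\,*_\tau)\quad(a\in\cH),\qquad zt\partial_t\cS_\tau=\cS_\tau\circ(H*_\tau).\]
One solution is $t^{H/z}S_\tau$, where $S_\tau=1+O(1/z)$ is the usual two-point descendant operator. By Lemma \ref{small},
\begin{equation}\label{S0}
S_0(\phi_i)=\sum_{d\ge0}t^d\,\frac{(H+dz)^{j(i)}}{\prod_{k:\ \alpha_i\le\alpha_k<\alpha_i+d}(H+(\alpha_i+d-\alpha_k)z)}\,\one_{\gamma_{\alpha_i+d}}.
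\end{equation}
Indeed, both sides satisfy the same differential equation in $t$ and agree at $t=0$.

\subsection{Genus one theory}\label{one}

For a semisimple theory, let $U=\diag(u_p)$ be the canonical coordinates, $\Delta_p^{-1}$ the squared norms of the idempotents, and $\Psi$ the matrix whose columns are the normalized idempotents. We say that the theory is {\em governed by} a solution
\[ \cA=e^{U/z}R(-z)^{-1}\Psi^{-1}=e^{U/z}(1+R_1z+\cdots)\Psi^{-1}\]
if its ancestor potential is the quantization of $\Psi R(z)$ applied to a product of Witten-Kontsevich potentials \cite{Gi2}. Its primary genus one potential $F$ then satisfies Givental's formula \cite{Gi1,Gi2}
\begin{equation}\label{Givental}
dF=\frac1{48}\sum_pd\log\Delta_p+\frac12\sum_pR_1^{pp}\,du_p .
\end{equation}

Teleman's theorem \cite{Te} says that a homogeneous semisimple cohomological field theory with flat unit is governed by the unique homogeneous solution of this form. By Lemma \ref{small} it applies to the untwisted theory of $\cP$. Denote this solution by $\cA_\tau$. By uniqueness, $\Psi R\Psi^{-1}$ preserves each $\cH_g$ when $\tau\in\cH_1$.

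For a function $\sigma(x)$ with a chosen primitive $\sigma^{(-1)}$, define $\mathsf g_\sigma$ in terms of Bernoulli polynomials by
\[ \mathsf g_\sigma(x-\beta z)=\sum_{k\ge0}\sigma^{(k-1)}(x)\frac{B_k(1-\beta)}{k!}z^{k-1}.\]
The formulas for different $\beta$ agree by Taylor expansion, and $\mathsf g_\sigma(x)-\mathsf g_\sigma(x-z)=\sigma(x)$. For $\sigma(x)=\log(1+\ke x)$, with $\sigma^{(-1)}(0)=0$, put
\[ \fD_e(x):=\exp\sum_{k=0}^{n-1}\mathsf g_\sigma(x-\beta_{e+k}z).\]
Then
\begin{equation}\label{shift} \fD_e(x)=\big(1+\ke(x-\beta_ez)\big)\fD_{e+1}(x).\end{equation}
Let $e_i:=\min\{e:\beta_e>\alpha_i\}$ and define $\mathbf D\phi_i:=\fD_{e_i}(H+\alpha_iz)\phi_i$.

Tseng's quantum Riemann-Roch theorem \cite{Ts} (see also \cite[\S4]{CCIT}) says that, up to a scalar, the twisted descendant potential is obtained from the untwisted one by quantizing the operator
\[ \exp\sum_{(l,x,b)}\sum_{k\ge0}(\log\mathbf c_l)^{(k-1)}(x)\frac{B_k(b)}{k!}z^{k-1}.\]
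Here $x$ runs over the Chern roots of $\cE_l^\vee$ on a component of the inertia stack, and $b\in[0,1)$ is the age of the root. In our case $x=-lH$. By the identity $l^{1-k}B_k(b)=\sum_{i=0}^{l-1}B_k(\frac{b+i}l)$, this operator becomes $\mathbf D^{-1}$ after $z\mapsto-z$.

\begin{Prop}\label{transport}
At $\hat\tau$ the twisted theory is semisimple and governed by a solution $\cA^{\tw}$ for which $\Psi R_1\Psi^{-1}$ preserves each $\cH_g$. For $v,e\in\ZZ$ there are vectors $f_{v,e}\in t^{\alpha_v}\cH_g\otimes\Lambda[z][[\ke]]$ such that
\begin{align}
t^{H/z}S^{\tw}_{\hat\tau}(f_{v,e})&=\mathbf D^{-1}\fD_e(D)\big(t^{\alpha_v+H/z}S_0(\phi_v)\big),\label{Sf}\\
\cA^{\tw}(f_{v,e})&=\fD_e(D)\big(t^{\alpha_v}\cA_0(\phi_v)\big).\label{Af}
\end{align}
For $\gamma=1$, with the numbering $\alpha_0=0$, $\phi_0=\one$, we have $f_{0,e_0}=\one$.
\end{Prop}

\begin{proof}
We adapt the proof of the quantum Lefschetz theorem in \cite{CG,CCIT}. Write $\fD_e(x)=\exp(b(x,z)/z)$ with $b\in\ke\CC[x,z][[\ke]]$. The leading term $b_0(x):=b(x,0)=n\sigma^{(-1)}(x)$ is independent of $e$ and $g$.

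Working order by order in $\ke$, solve
\[ \partial_s\tau=b_0(\xi*_\tau)\one,\qquad\xi:=H+\theta\tau,\qquad\tau|_{s=0}=0 \]
for $\tau\in\ke\cH_1\otimes\Lambda[s][[\ke]]$. For every solution we have $D\circ\cS_\tau=\cS_\tau\circ(z\theta+\xi*_\tau)$. The operator $b(z\theta+\xi*_\tau,z)-b_0(\xi*_\tau)$ is divisible by $\ke z$ and preserves $\cH_g$. So the equation
\[ z\partial_sa=\big(b(z\theta+\xi*_\tau,z)-b_0(\xi*_\tau)\big)a,\qquad a|_{s=0}=t^{\alpha_v}\phi_v \]
has a solution without poles in $z$. It satisfies $z\partial_s\cS_\tau(a)=b(D,z)\cS_\tau(a)$. Setting $s=1$, we get
\begin{equation}\label{flow} \cS_\tau(a)=\fD_e(D)\big(t^{\alpha_v}\cS_0(\phi_v)\big)\end{equation}
for all solutions $\cS$ simultaneously.

The tangent spaces to the Lagrangian cone are the spaces $S_\tau\cH[z]$. By Tseng's theorem, for each $\tau$ there is thus a point $\tau'$ with
\[ \mathbf D^{-1}S_\tau=S^{\tw}_{\tau'}B(z),\]
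where $B=1+O(\ke)$ has no negative powers of $z$. In both theories the descendant potential is the quantized $S$-operator applied to the ancestor potential, up to a scalar \cite{Gi2,CG}. So the two ancestor potentials are related by the quantization of $B(-z)$. Hence the twisted theory at $\tau'$ is governed by $\cA^{\tw}:=\cA_\tau B^{-1}$. For $\tau\in\cH_1$, equivariance under the characters of $G$ shows that $B$ preserves each $\cH_g$.

Put $f_{v,e}:=Ba$. Then \eqref{flow} gives \eqref{Sf} and \eqref{Af} with $\tau'$ in place of $\hat\tau$. For $\gamma=1$, \eqref{S0} and \eqref{shift} give $S^{\tw}_{\tau'}(f_{0,e_0})=I^{\tw}$. Comparing with \eqref{Itw}, we find $f_{0,e_0}=\one$ and $\tau'=\hat\tau$.
\end{proof}

\section{Explicit Computations}\label{computation}

All Frobenius data in this section are those of the twisted theory at $\hat\tau$. We write $\equiv$ for equality up to a term independent of $t$. By Proposition \ref{local}, \eqref{Givental} and the divisor equation,
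\begin{equation}\label{VL}
\theta L\equiv\mathbf{Vert}+\frac12\sum_{g\in G}\mathbf{Loop}_g,
\end{equation}
where, with $A$ the twisted quantum multiplication by $H+\theta\hat\tau$,
\[ \mathbf{Vert}:=\frac1{48}\sum_p\theta\log\Delta_p,\qquad
\mathbf{Loop}_g:=\tr\big(A\,\Psi R_1\Psi^{-1}|_{\cH_g}\big).\]

\subsection{Birkhoff factorization}\label{Birkhoff}

Keep the notation of \S\ref{zero} and put
\[ \mu(v,e):=\frac12+\sum_{k=0}^{n-1}(\alpha_{v+k}-\beta_{e+k}),\qquad\mu_i:=\mu(i,e_i).\]
Note that $\mu(v,e)=v-e+\text{const}$. This is the zigzag description of hypergeometric Hodge numbers of Corti and Golyshev \cite{CoGo}.

\begin{Lem}\label{levels}
With $\gamma'=\gamma_{\alpha_i}$ we have
\[ \mu_i=\age\gamma'+j(i)-\dim E^{\gamma'}-\tfrac12\dim X .\]
Moreover $\max_i\mu_i=\mu_g$.
\end{Lem}

\begin{proof}
Take an eigenline of $\gamma'$ in $E$ of weight $l$ and age $b$. It contributes the numbers $(b+\ZZ)/l$ to the sequence $\beta_e-\alpha_i$. Those in $(0,1]$ add up to $b+\frac{l-1}2$, plus $1$ if $b=0$. Together with \eqref{CRdeg} this gives the first formula.

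If $i$ is the last index with $\alpha_i=u$, then $\mu_i$ is the value at $u$ of a right-continuous periodic step function whose jump at $x$ is $\nu(\gamma_x)$. Suppose some jump is positive. Then the maximum is attained at a positive jump, where it is the level of $H^{\nu(\gamma_u)-1}\one_{\gamma_u}$ in the cohomology of $\cX$. Otherwise all jumps vanish. Then the sequences $\alpha$ and $\beta$ have the same terms, and the maximum is $-\frac12$.
\end{proof}

Put $f_i:=f_{i,e_i}$ and define the matrix $P=P_0+P_1z+\cdots$ on $\cH_g$ by $f_i=t^{\alpha_i}P\phi_i$. Let $S:=S^{\tw}_{\hat\tau}|_{\cH_g}$. By \eqref{S0}, \eqref{shift} and \eqref{Sf},
\begin{multline}\label{SP}
SP\phi_i=\sum_{d\ge0}t^d(H+dz)^{j(i)}\\
\times\frac{\prod_{e:\ \alpha_i<\beta_e\le\alpha_i+d}\ke\big(\lambda+H+(\alpha_i+d-\beta_e)z\big)}
{\prod_{k:\ \alpha_i\le\alpha_k<\alpha_i+d}\big(H+(\alpha_i+d-\alpha_k)z\big)}\,\one_{\gamma_{\alpha_i+d}}.
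\end{multline}

In the basis $\ke^{e_i-n\alpha_i}\phi_i$, the $(i',i)$ entry of \eqref{SP} is a series in $q$ whose coefficients lie in $\CC[\lambda,z^{\pm1}]$ and are homogeneous of degree $\mu_i-\mu_{i'}$. The Birkhoff factors $S$ and $P$ are determined recursively in powers of $q$, so they have the same property. If $S=1+S_1/z+\cdots$, then $A=H+\theta S_1$. So the entries of $A$ are polynomial in $\lambda$ and homogeneous of degree $\mu_i-\mu_{i'}+1$. In this basis we may therefore set $\lambda=0$.

Let $\mathsf n:=\diag(\mu_g-\mu_i)$. Its entries are nonnegative integers. At $\lambda=0$ we have
\begin{equation}\label{grading} [\mathsf n,P_0]=0,\qquad[\mathsf n,A]=-A .\end{equation}

\begin{Lem}\label{minors}
At $\lambda=0$, $\tr(\mathsf nP_0^{-1}\theta P_0)=\theta\sum_{k\ge1}\log M_{g,k}$.
\end{Lem}

\begin{proof}
We must show that $M_{g,k}$ is the determinant of $P_0$ on the subspace $\{\mathsf n\ge k\}$. Set $\lambda=0$ and $z=1$. Then $P-P_0$ strictly increases $\mathsf n$, and $S-1$ strictly decreases it. So this determinant is the principal minor of $SP$ on $\{\mathsf n\ge k\}$.

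In \eqref{SP}, the term of degree $d>0$ is now divisible by $H^{\dim E^{\gamma'}}\one_{\gamma'}$, where $\gamma'=\gamma_{\alpha_i+d}$. Hence $SP$ preserves the span of all classes $H^{j+\dim E^{\gamma'}}\one_{\gamma'}$ with $j\ge0$, and it induces the identity on the quotient. Identify such a class with the class $H^j\one_{\gamma'}$ of $\cX$. Then $SP$ becomes the matrix \eqref{Imatrix}, and $\mu_i$ becomes the level, by Lemma \ref{levels}.
\end{proof}

\subsection{Asymptotic expansions}

Let $\omega^N=t^{1/m}$, and let $p$ be an idempotent which lies in $\cH^\omega$ at $\ke=0$. Denote by $\cA^{\tw}_p$ the $p$-th component of $\cA^{\tw}$. Put
\[ \xi_\omega:=\frac{\omega}{1-\ke\omega},\qquad
\mathsf a_v:=\sum_{k=0}^{n-1}(\alpha_{v+k}-\tfrac12),\]
\[ K_v:=\frac12\Big(\sum_{k=0}^{n-1}B_2(\alpha_{v+k})-\frac{\mathsf a_v^2}n+\frac1{12n}\Big).\]
Define $\mathsf b_e$ and $K'_e$ in the same way from the sequence $\beta$.

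\begin{Lem}\label{asym}
We have $\theta u_p=\xi_\omega$ and
\[ \cA_p^{\tw}(f_{v,e})=C_p\,e^{u_p/z}\,\xi_\omega^{\mathsf a_v+\frac12}(1+\ke\xi_\omega)^{\frac12-\mathsf b_e}
\big(1+\rho_{v,e}(\omega)z+O(z^2)\big).\]
Here $C_p\in\CC^*$ is independent of $v$ and $e$, and
\[ \rho_{v,e}(\omega)=\frac{\ke}{2n}\Big(\mu(v,e)^2-\frac1{12}\Big)-\frac{K_v}{\xi_\omega}+\frac{K'_e}{\xi_\omega+\lambda}.\]
\end{Lem}

\begin{proof}
Let $J_{v,e}$ be the formal stationary phase expansion of
\[ \frac1{\sqrt{2\pi z}}\int\omega^{nx/z}\,\fD_e(x)\exp\Big(-\sum_{k=0}^{n-1}\mathsf g_{\log}(x-\alpha_{v+k}z)\Big)dx, \]
where $\log^{(-1)}x=x\log x-x$. The phase $\Theta$ satisfies $\Theta'(x)=n\log(\omega(1+\ke x)/x)$, so the critical point is $\xi_\omega$. The operator $D$ multiplies the integrand by $x$. Hence $J_{v,e}=\fD_e(D)J_v$, where $J_v$ is the expansion at $\ke=0$. Moreover
\[ J_{v+1}=(D-\alpha_vz)J_v,\qquad J_{v+N}=\omega^NJ_v,\]
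the latter by the translation $x\mapsto x+z/m$.

By Lemma \ref{small}, the $p$-th components of $t^{\alpha_v}\cA_0(\phi_v)$ satisfy the same equations and have nonzero leading terms. By homogeneity, both are $e^{n\omega/z}$ times a power of $\omega$ times a power series in $z/\omega$. Such a formal solution is unique up to a constant, because $\omega$ is a simple root of $x^N=t^{1/m}$. So $\cA_p^{\tw}(f_{v,e})=C_pJ_{v,e}$ by \eqref{Af}. In particular $u_p$ is the critical value, and $\theta u_p=\xi_\omega$.

It remains to expand $J_{v,e}$. The integrand is
\[ e^{\Theta/z}\,\mathsf m(x)\Big(1+\frac z2\sum_{k=0}^{n-1}\Big(\frac{B_2(\beta_{e+k})}{x+\lambda}-\frac{B_2(\alpha_{v+k})}x\Big)+O(z^2)\Big) \]
with $\mathsf m=x^{\mathsf a_v}(1+\ke x)^{-\mathsf b_e}$. Let $w:=-1/\Theta''=x(x+\lambda)/(n\lambda)$. The expansion for the integrand $e^{\Theta/z}\mathsf m$ is the value at $\xi_\omega$ of
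\[ e^{\Theta/z}\,\mathsf m\sqrt w\,\Big(1+z\Big(\frac{(w\mathsf m')'}{2\mathsf m}+\frac{w''}8-\frac{(w')^2}{24w}\Big)+O(z^2)\Big).\]
With $\delta:=\mathsf a_v-\mathsf b_e=\mu(v,e)-\frac12$, we have $w''=2/(n\lambda)$ and
\[ \frac{(w\mathsf m')'}{\mathsf m}=\frac1n\Big(\frac{\delta^2+\delta}{\lambda}+\frac{\mathsf a_v^2}x-\frac{\mathsf b_e^2}{x+\lambda}\Big),\qquad
\frac{(w')^2}{w}=\frac1n\Big(\frac4\lambda+\frac1x-\frac1{x+\lambda}\Big).\]
Collecting terms gives $\rho_{v,e}$. The factor $n^{-1/2}$ in $\sqrt w$ is absorbed into $C_p$.
\end{proof}

\subsection{Vertex terms}

The leading term of $e^{-u_p/z}\cA^{\tw}_p(\one)$ is $\Delta_p^{-1/2}$. Apply Lemma \ref{asym} to $f_{0,e_0}=\one$, for which $\mathsf a_0=-n/2$ and $\mathsf b_{e_0}=r/2$. We get
\[ \Delta_p=\text{const}\cdot\omega^{n-1}(1-\ke\omega)^{2-n-r}.\]
By Lemma \ref{small}, the number of idempotents in $\cH^\omega$ is the number of $g$ with $\omega^{n/m_g}=t^{1/m_g}$. For fixed $g$, the product of $1-\ke\omega$ over these $\omega$ is $1-y_g$. Hence
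\begin{equation}\label{vertex}
\mathbf{Vert}\equiv-\frac{n+r-2}{48}\,\theta\sum_{g\in G}\log(1-y_g).
\end{equation}

\subsection{Loop terms}

\begin{Prop}\label{loop}
For every $g\in G$,
\[ \mathbf{Loop}_g\equiv-\frac12\Big(\mu_g^2-\frac1{12}\Big)\theta\log(1-y_g)-\theta\sum_{k\ge1}\log M_{g,k}.\]
\end{Prop}

\begin{proof}
For each of the $N$ roots of $\omega^N=t^{1/m}$, choose one idempotent $p$ as in Lemma \ref{asym}. To a frame $a=(a_0,\dots,a_{N-1})$ of $\cH_g$, which may depend on $z$, attach the square matrix
\[ Y=\big(e^{-u_p/z}\cA^{\tw}_p(a_i)\big)_{\omega,i}=Y_0+Y_1z+\cdots .\]
By Lemma \ref{small}(2), $Y_0$ is invertible. It conjugates the matrix $A_a$ of $A$ in the frame $a|_{z=0}$ to $\Xi:=\diag(\xi_\omega)$. Define
\[ T(a):=\tr(\Xi\,Y_1Y_0^{-1}).\]
Since $\Psi R_1\Psi^{-1}$ preserves $\cH_g$, we have $\mathbf{Loop}_g=T(\phi)$. For a change of frame $C=C_0+C_1z+\cdots$,
\begin{equation}\label{change} T(aC)=T(a)+\tr(A_aC_1C_0^{-1}).\end{equation}

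Number the sequence $\alpha$ so that $\mu_{N-1}=\mu_g$, and then the sequence $\beta$ so that $e_{N-1}=N-1$. Then $\mu(v,e)=\mu_g+v-e$, and
\[ i\le e_i\le N-1\qquad\text{for }0\le i\le N-1 .\]
We compare the three frames $h=(f_{i,i})_i$, $f=(f_i)_i$ and $\phi=(\phi_i)_i$, $0\le i\le N-1$.

\medskip
{\em Step 1: the frame $h$.}
By Lemma \ref{asym}, the row $\omega$ of $Y_0$ is proportional to $(1,\omega,\dots,\omega^{N-1})$. Inverting this Vandermonde matrix gives
\[ T(h)=\frac1N\sum_{i=0}^{N-1}\sum_\omega\xi_\omega\,\rho_{i,i}(\omega).\]
The terms with $K_i$ are constant. The terms with $K'_i$ are multiples of $\sum_\omega\omega$, since $\xi_\omega/(\xi_\omega+\lambda)=\ke\omega$. This sum vanishes if $N>1$. If $N=1$, the $\beta_e$ form an arithmetic progression of step $1/n$, and then $K_e'=0$. Finally $\sum_\omega\ke\xi_\omega=Ny_g/(1-y_g)$. Therefore
\begin{equation}\label{Th} T(h)\equiv-\frac12\Big(\mu_g^2-\frac1{12}\Big)\theta\log(1-y_g).\end{equation}

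\medskip
{\em Step 2: from $h$ to $f$.}
Let $\nabla:=z\theta+A$. By \eqref{Sf}, Lemma \ref{small} and \eqref{shift},
\begin{equation}\label{contig} f_{v+1,e}=(\nabla-\alpha_vz)f_{v,e},\qquad f_{v,e}=\big(1+\ke(\nabla-\beta_ez)\big)f_{v,e+1}.\end{equation}
Eliminating $\nabla$, we obtain
\begin{equation}\label{three} \big(1+\ke(\alpha_v-\beta_e)z\big)f_{v,e+1}=f_{v,e}-\ke f_{v+1,e+1}.\end{equation}
Let $0\le v\le e\le N-1$. By induction on $e-v$, the vector $f_{v,e}$ is a combination of $h_v,\dots,h_e$ with coefficients in $\CC[z][[\ke]]$, and the coefficient of $h_v$ is a unit. So $f=hC$, where $C$ is invertible and independent of $t$.

Let $\ell$ be the linear form with $\ell(h_i)=\ke^{-i}$. By \eqref{three}, $\ell(f_{v,e})=0$ for $0\le v<e\le N-1$. So $\ell C$ is independent of $z$, and $\ell C_1=0$.

The matrix $A_h$ is that of multiplication by $\omega/(1-\ke\omega)$ in the basis $1,\dots,\omega^{N-1}$, modulo $\omega^N=t^{1/m}$. Its $(i',i)$ entry is
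\[ (A_h)_{i'i}\equiv\ke^{i'-1}\,\frac{y_g}{1-y_g}\,\ke^{-i}.\]
Thus the $t$-dependent part of $A_h$ factors through $\ell$. By \eqref{change},
\begin{equation}\label{Tf} T(f)\equiv T(h).\end{equation}

\medskip
{\em Step 3: from $f$ to $\phi$.}
By \eqref{change}, $T(f)-T(\phi)=\tr(AZ)$ with $Z:=P_1P_0^{-1}$. By \S\ref{Birkhoff}, this trace is polynomial in $\lambda$ and homogeneous of degree zero. So we may compute it at $\lambda=0$.

The matrix of $\nabla$ in the frame $(t^{-\alpha_i}f_i)$ is $A':=P^{-1}(AP+z\theta P)$. Its coefficient of $z$ is
\[ A'_1=P_0^{-1}[A,Z]P_0+P_0^{-1}\theta P_0 .\]
By \eqref{grading}, at $\lambda=0$,
\[ \tr(\mathsf nA_1')=-\tr(AZ)+\tr(\mathsf nP_0^{-1}\theta P_0).\]

The left side is independent of $t$. Indeed, if the $i$-th entry of $\mathsf n$ is nonzero, then $i+1\le e_i\le N-1$. By \eqref{contig} and Step 2, $\nabla f_i=\alpha_izf_i+f_{i+1,e_i}$ is then a combination of $f_0,\dots,f_{N-1}$ with coefficients independent of $t$. So the diagonal entry $A'_{ii}$ is independent of $t$.

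Lemma \ref{minors} now gives $\tr(AZ)\equiv\theta\sum_k\log M_{g,k}$. With \eqref{Th} and \eqref{Tf}, this proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}

Insert \eqref{vertex} and Proposition \ref{loop} into \eqref{VL}, and apply Lemma \ref{Serre}. The coefficient of $\log(1-y_g)$ is
\[ -\frac{n+r-2}{48}-\frac{12\mu_g^2-1}{48}+\frac r{24}=-\frac{12\mu_g^2+\dim X-2}{48}.\]
Hence $\theta F^{0+}_{\cX}\equiv\theta\sum_gF_g$. Both series contain only positive powers of $q$, so they are equal. This proves the theorem for abelian $G$, and Lemma \ref{abelian} gives the general case. \qed

\subsection{Proof of Theorem \ref{GW}}

Let $G$ be arbitrary. Apply Zhou's theorem of \S\ref{wall} to $\cX$. The insertion is $I_1H-(I_0-1)\psi$. By the dilaton and divisor equations,
\[ F^{0+}_{\cX}(q)=F^\infty_{\cX}(\tilde q)-\langle\psi\rangle_{1,1,0}\log I_0+\langle H\rangle_{1,1,0}\frac{I_1}{I_0}.\]

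A degree zero map with one untwisted marking is a $G$-cover $\tilde C$ with a locally constant equivariant map to $X$. The stabilizer of a component of $\tilde C$ is generated by a commuting pair $(g,h)$, and it acts trivially on $H^1(\mathcal O)$ of that component. So the component maps to $X^{g,h}$, and the obstruction bundle is $\EE^\vee\boxtimes TX^{g,h}$. Over $\overline M_{1,1}$, each commuting pair is counted with weight $1/|G|$. Hence $\langle\psi\rangle_{1,1,0}=\chi/24$ and $\langle H\rangle_{1,1,0}=-c/24$. The result follows from Theorem \ref{Main}. \qed

\subsection{Examples}\label{examples}

For a threefold, the identity class contributes the known series \cite{Zi,Po,KL}
\[ F^{0+}_X=-\frac1{12}\log(1-\kappa q)-2\log I_0-\frac12\log\frac{d\log\tilde q}{d\log q}.\]
The factor $1-e^{2\pi\ii k/n}(\kappa q)^{1/n}$ divides $1-y_g$ exactly when $m_g$ divides $k$. These are the classes which support a class function on $\Gamma$ of weight $k$, so there are $s_k$ of them. With Corollary \ref{Special}(1), this gives the discriminant term stated in the introduction.

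\medskip
(1) Let $X$ be the Fermat quintic and let $G=A_5$ permute the coordinates. All $m_g$ are $1$. The two classes of $5$-cycles have no fixed points. For $g=(12)(34)$ and $g'=(123)$ the minors have size two, and
\[ M_{g,1}=1+\tfrac{2385}4q+\cdots,\qquad M_{g',1}=1+\tfrac{1760}3q+\cdots .\]
We obtain
\[ F^{0+}_{[X/A_5]}=F^{0+}_X-\tfrac13\log(1-5^5q)-\tfrac12\log(M_{g,1}M_{g',1}).\]

\medskip
(2) Let $X$ be the Fermat cubic curve and let $G=\ZZ/3$ scale one coordinate, so that $\cX=\PP^1_{3,3,3}$. Here $\mu_g=\pm\frac16$ for $g\ne1$, $\chi=8$ and $c=1$. Theorem \ref{GW} reads
\[ F^\infty_{\cX}(\tilde q)=-\tfrac1{72}\log(1-27q)-\tfrac16\log I_0+\tfrac1{24}I_1/I_0 .\]
By the classical cubic theta identities this is $-\frac13\sum_{k\ge1}\log(1-\tilde q^{3k})$, in agreement with \cite{ST}.

\medskip
(3) Let $X$ be the Fermat quintic and let $G=(\ZZ/5)^2$ act freely through the Heisenberg group. Then $m_g=5$ for $g\neq1$, $\chi=-8$, $c=2$, and
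\[ F^{0+}_{X/G}=F^{0+}_X-2\log(1-5q^{1/5}).\]
Theorem \ref{GW} is then the formula predicted by Aspinwall and Morrison \cite[\S4]{AM}. Their potential is normalized to be twice ours, with exponents $-\frac{25}6$ and $-\frac16$. The leading term $10q^{1/5}$ matches the ten invariant elliptic quintics which they found directly.

\medskip
(4) The quaternion group and $(\ZZ/2)^3$ both act freely, through their regular representations, on suitable intersections of four quadrics in $\PP^7$. For the first see \cite{Be}; for the second take four general diagonal quadrics. In each degree, the genus zero invariant of either quotient is $\frac18$ of that of the cover. The groups have $5$ and $8$ conjugacy classes. By Corollary \ref{Special}(2), the two elliptic potentials differ by $\frac14\log(1-256q)$.

\begin{thebibliography}{99}

\bibitem{AM} P. Aspinwall and D. Morrison, {\em Chiral rings do not suffice: $N=(2,2)$ theories with nonzero fundamental group}, Phys. Lett. B 334 (1994), arXiv:hep-th/9406032.

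\bibitem{Be} A. Beauville, {\em A Calabi-Yau threefold with non-abelian fundamental group}, in: New trends in algebraic geometry, Cambridge Univ. Press, 1999.

\bibitem{BCOV} M. Bershadsky, S. Cecotti, H. Ooguri, and C. Vafa, {\em Holomorphic anomalies in topological field theories}, Nuclear Phys. B 405 (1993).

\bibitem{CCK} D. Cheong, I. Ciocan-Fontanine, and B. Kim, {\em Orbifold quasimap theory}, Math. Ann. 363 (2015).

\bibitem{CK} I. Ciocan-Fontanine and B. Kim, {\em Quasimap wall-crossings and mirror symmetry}, Publ. Math. IH\'ES 131 (2020).

\bibitem{CCIT} T. Coates, A. Corti, H. Iritani, and H.-H. Tseng, {\em Computing genus-zero twisted Gromov-Witten invariants}, Duke Math. J. 147 (2009).

\bibitem{CCLT} T. Coates, A. Corti, Y.-P. Lee, and H.-H. Tseng, {\em The quantum orbifold cohomology of weighted projective spaces}, Acta Math. 202 (2009).

\bibitem{CG} T. Coates and A. Givental, {\em Quantum Riemann-Roch, Lefschetz and Serre}, Ann. of Math. 165 (2007).

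\bibitem{CoGo} A. Corti and V. Golyshev, {\em Hypergeometric equations and weighted projective spaces}, Sci. China Math. 54 (2011).

\bibitem{Gi1} A. Givental, {\em Elliptic Gromov-Witten invariants and the generalized mirror conjecture}, in: Integrable systems and algebraic geometry, World Scientific, 1998.

\bibitem{Gi2} A. Givental, {\em Gromov-Witten invariants and quantization of quadratic Hamiltonians}, Mosc. Math. J. 1 (2001).

\bibitem{GV} R. Gopakumar and C. Vafa, {\em Branes and fundamental groups}, Adv. Theor. Math. Phys. 2 (1998).

\bibitem{GZZ} S. Guo, Q. Zhang, and Y. Zhou, {\em Wall-crossing formula and genus-one Virasoro conjecture for Fano complete intersections}, arXiv:2608.29870.

\bibitem{IMRS} H. Iritani, T. Milanov, Y. Ruan, and Y. Shen, {\em Gromov-Witten theory of quotients of Fermat Calabi-Yau varieties}, Mem. Amer. Math. Soc. 269 (2021), arXiv:1605.08885.

\bibitem{KKP} B. Kim, A. Kresch, and T. Pantev, {\em Functoriality in intersection theory and a conjecture of Cox, Katz, and Lee}, J. Pure Appl. Algebra 179 (2003).

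\bibitem{KL} B. Kim and H. Lho, {\em Mirror theorem for elliptic quasimap invariants}, Geom. Topol. 22 (2018).

\bibitem{MOP} A. Marian, D. Oprea, and R. Pandharipande, {\em The moduli space of stable quotients}, Geom. Topol. 15 (2011).

\bibitem{Po} A. Popa, {\em The genus one Gromov-Witten invariants of Calabi-Yau complete intersections}, Trans. Amer. Math. Soc. 365 (2013).

\bibitem{ST} I. Satake and A. Takahashi, {\em Gromov-Witten invariants for mirror orbifolds of simple elliptic singularities}, Ann. Inst. Fourier 61 (2011).

\bibitem{Te} C. Teleman, {\em The structure of 2D semi-simple field theories}, Invent. Math. 188 (2012).

\bibitem{Ts} H.-H. Tseng, {\em Orbifold quantum Riemann-Roch, Lefschetz and Serre}, Geom. Topol. 14 (2010).

\bibitem{Zh} Y. Zhou, {\em Quasimap wall-crossing for GIT quotients}, Invent. Math. 227 (2022), arXiv:1911.02745.

\bibitem{Zi} A. Zinger, {\em The reduced genus 1 Gromov-Witten invariants of Calabi-Yau hypersurfaces}, J. Amer. Math. Soc. 22 (2009).

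\end{thebibliography}

\end{document}
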